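\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M^+}

\begin{document}

\title[Elliptic equations with gradient terms]{A short proof of the Felmer--Quaas--Sirakov theorem on elliptic equations with gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Felmer, Quaas and Sirakov on positive solutions of $\Delta u=f(u)+g(|\nabla u|)$ in $\R^N$, for increasing continuous $f$ and $g$. Existence is obtained, under a weaker hypothesis, by monotone iteration below an explicit function. Non-existence is obtained from a single barrier, in which $g$ is truncated at quadratic growth. An example shows that the natural conditions on $f$ and on $g$ separately do not suffice for existence. We also treat the opposite sign of the gradient term, and fully nonlinear equations.
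\end{abstract}

\maketitle

\section{Introduction}

Whether a coercive elliptic equation has a positive solution in the whole space depends on how fast its lower order terms grow. We are concerned with this question for
\[
\Delta u=f(u)\pm g(|\nabla u|)\quad\text{in }\R^N,\ N\ge2,
\leqno(P_\pm)
\]
under the standing assumption that
\begin{equation}\label{fg}
f,g\in C([0,\infty))\ \text{ are increasing and }\ f(0)=g(0)=0.
\end{equation}
We write $F(s)=\int_0^sf$. In what follows, a \emph{positive solution} is a positive $C^2$ solution that tends to infinity as $|x|\to\infty$. A \emph{subsolution} is an upper semicontinuous viscosity subsolution, of arbitrary growth.
\medskip

In bounded domains, solutions of such equations that explode at the boundary were studied by Lasry and Lions \cite{LL}, Bandle and Giarrusso \cite{BG}, and Alarc\'on, Garc\'ia-Meli\'an and Quaas \cite{AGQ}. In $\R^N$ the basic results for general $f$ and $g$ are due to Felmer, Quaas and Sirakov \cite{FQS}, and a quasilinear version was given by Morales \cite{Mo}. For gradient terms of power type we refer to Capuzzo Dolcetta, Leoni and Vitolo \cite{CLV} and to Kon'kov \cite{Ko}.

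The subject goes back to Keller \cite{Ke} and Osserman \cite{Os}, who found that the solvability of $\Delta u=f(u)$ in $\R^N$ is governed by the condition
\begin{equation}\label{KO}
\int_1^\infty\frac{ds}{\sqrt{F(s)}}=\infty .
\end{equation}
For the gradient term in $(P_+)$ the corresponding condition is
\begin{equation}\label{gKO}
\int_1^\infty\frac{dt}{g(t)}=\infty .
\end{equation}
Our main purpose is to prove the following statement in a simple way.

\begin{theorem}\label{plus}
Assume \eqref{fg}.

{\rm(i)} If \eqref{KO} or \eqref{gKO} fails, then zero is the only nonnegative subsolution of $(P_+)$.

{\rm(ii)} If \eqref{KO} and \eqref{gKO} hold, and for some $A\ge1$
\begin{equation}\label{alt}
\limsup_{s\to\infty}\frac{g\big(A\sqrt{F(s)}\big)}{f(s)}<\infty
\qquad\text{or}\qquad
\liminf_{s\to\infty}\frac{g\big(A\sqrt{F(s)}\big)}{f(s)}>0,
\end{equation}
then $(P_+)$ has a positive solution.
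\end{theorem}

This contains \cite[Theorem 1]{FQS}. There, part (ii) requires, for some $\epsilon_0>0$ and all large $A$, that the upper limit in \eqref{alt} be less than $(\frac12-\epsilon_0)A^2$ or that the lower limit be greater than $(\frac12+\epsilon_0)A^2$. In fact we use only the following consequence of the hypotheses of (ii):
\begin{equation}\label{joint}
\int_1^\infty\frac{dt}{h(t)+g(t)}=\infty,
\qquad\text{where}\quad h(t)=f\big(F^{-1}(t^2)\big).
\end{equation}

Let us compare the two proofs. For existence, the argument in \cite{FQS} first shows that radial solutions are convex. It then excludes blow-up by separate arguments, according to whether $r^{N-1}u'/\sqrt{F(u)}$ is bounded, tends to infinity, or oscillates. Here we observe that the substitution $t=\sqrt{F(s)}$ turns \eqref{KO} into $\int^\infty dt/h=\infty$, a condition of the same form as \eqref{gKO}. The two nonlinearities can then be added, and the solution of the separable equation $p'=h(p)+g(p)$ is a global bound for $u'$. No qualitative study of radial solutions is needed, nor even their local existence.

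For non-existence, the difficulty in \cite{FQS} is that the radial solution used as a barrier may stay bounded while its derivative blows up. This is overcome there by two further families of test functions. We replace $g(t)$ by $\min\{g(t),t^2\}$ in the equation for the barrier. This preserves the failure of \eqref{gKO} and forces the barrier itself to become infinite, so one maximum point gives the result.

The tools are classical. Comparison with explosive radial functions is the method of \cite{Ke,Os}. That quadratic growth in the gradient prevents the derivative from blowing up alone is the principle of Bernstein and Nagumo \cite{Na}; it is used in \cite{CLV} for powers $q\le2$. Monotone iteration of the radial integral equation is a standard device, see for instance \cite{LW}. Our contribution is the choice of the bound $p$ and of the barrier.
\medskip

\noindent{\it Remark 1.} It is asked in \cite{FQS} whether \eqref{KO} and \eqref{gKO} alone imply that $(P_+)$ is solvable. They do not, as we show in Remark 3.
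\medskip

The same kind of barrier applies to $(P_-)$. We set $g^{-1}(y)=\infty$ when $y\ge\sup g$.

\begin{theorem}\label{minus}
Assume \eqref{fg}.

{\rm(i)} If, for some $\theta\in(0,1)$,
\begin{equation}\label{conv}
\int_1^\infty\frac{ds}{\sqrt{F(s)}}<\infty
\qquad\text{and}\qquad
\int_1^\infty\frac{ds}{g^{-1}(\theta f(s))}<\infty,
\end{equation}
then zero is the only nonnegative subsolution of $(P_-)$.

{\rm(ii)} If
\begin{equation}\label{div}
\int_1^\infty\frac{ds}{\sqrt{F(s)}}=\infty
\qquad\text{or}\qquad
\int_1^\infty\frac{ds}{g^{-1}(f(s))}=\infty,
\end{equation}
then $(P_-)$ has a positive solution.
\end{theorem}

Part (ii) is \cite[Theorem 2(ii)]{FQS}. Part (i) is proved there under the hypothesis
\begin{equation}\label{Gamma}
\int_1^\infty\frac{ds}{\Gamma^{-1}(F(s))}<\infty,
\qquad\text{where}\quad \Gamma(t)=\int_0^{2t}g+2Nt^2,
\end{equation}
which implies \eqref{conv}, as we check below.

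Suppose that $g(ct)\le\theta g(t)$ for some $c,\theta\in(0,1)$ and all large $t$. Then $g^{-1}(\theta y)\ge c\,g^{-1}(y)$ for large $y$, so \eqref{div} is necessary and sufficient for solvability. For $g(t)=t^q$ with $0<q\le2$, this criterion appears in \cite{CLV}. If $f(s)\sim s(\log s)^\alpha$ and $g(s)\sim s(\log s)^\beta$, the criterion reads $\alpha\le\max\{2,\beta+1\}$. In particular there is no positive solution in the range $\beta>1$, $\beta+1<\alpha<\beta+2$, left open in \cite{FQS}.
\medskip

Lastly, we recover Theorems 3 and 4 of \cite{FQS}. Fix $\lambda\in(0,1]$ and put $\mu(t)=\max\{t,\lambda t\}$. For a symmetric matrix $X$ with eigenvalues $e_i$, Pucci's maximal operator is $\M(X)=\sum_i\mu(e_i)$. It dominates the trace, and equals it when $\lambda=1$.

\begin{theorem}\label{general}
Assume \eqref{fg}.

{\rm(i)} Theorems \ref{plus}{\rm(i)} and \ref{minus}{\rm(i)} remain true with $\M(D^2u)$ in place of $\Delta u$.

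{\rm(ii)} Let $H\in C([0,\infty)^2)$, with $H(s,0)>0$ for $s>0$. Suppose that $H(s,t)\le f(s)+g(t)$ and \eqref{joint} holds, or that $H(s,t)\le f(s)-g(t)$ and \eqref{div} holds. Then $\M(D^2u)=H(u,|\nabla u|)$ has a positive solution in $\R^N$.
\end{theorem}

\section{Preliminaries}

If $\varphi\in C^2([0,R))$ and $\varphi'(0)=0$, then $\varphi(|x|)$ is of class $C^2$ in the ball $B_R$. At $|x|=r$ its Hessian has the eigenvalues $\varphi''(r)$, once, and $\varphi'(r)/r$, $N-1$ times. At the origin they all equal $\varphi''(0)$.

An upper semicontinuous function $w:\R^N\to[0,\infty)$ satisfies
\begin{equation}\label{sub}
\M(D^2w)\ge f(w)\pm g(|\nabla w|)
\end{equation}
in the viscosity sense if $\M(D^2\psi(y))\ge f(w(y))\pm g(|\nabla\psi(y)|)$ whenever $\psi$ is $C^2$ near $y$ and $w-\psi$ has a local maximum at $y$. Subsolutions of $(P_\pm)$ correspond to $\lambda=1$. We need only the following elementary form of the comparison principle.

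\begin{proposition}\label{touch}
Let $a>0$ and $0<R<\infty$. Suppose $\varphi\in C^2([0,R))$ is convex, $\varphi(0)=a$, $\varphi'(0)=0$, $\varphi(r)\to\infty$ as $r\to R$, and
\begin{equation}\label{barrier}
N\max_{[0,r]}\varphi''<f(\varphi(r))\pm g(\varphi'(r))\qquad\text{for }0\le r<R .
\end{equation}
Then no nonnegative viscosity solution $w$ of \eqref{sub} takes the value $a$.
\end{proposition}

\begin{proof}
After a translation, suppose $w(0)=a$, and let $\psi(x)=\varphi(|x|)$. Since $w$ is bounded above on $\overline{B_R}$, the function $w-\psi$ attains its maximum over $B_R$ at some point $y$. As it vanishes at the origin, $w(y)\ge\psi(y)$. With $r=|y|$, all eigenvalues of $D^2\psi(y)$ lie between $0$ and $\max_{[0,r]}\varphi''$. Hence
\[
N\max_{[0,r]}\varphi''\ge\M(D^2\psi(y))\ge f(\varphi(r))\pm g(\varphi'(r)),
\]
contrary to \eqref{barrier}.
\end{proof}

\section{Proof of the main theorems}

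We take the two parts of Theorem \ref{plus} first, starting with existence. For this theorem we use only that $f$ and $g$ are continuous, nondecreasing, and positive on $(0,\infty)$.
\medskip

\noindent{\bf Proof of Theorem \ref{plus}, Part (ii).}
\emph{Step 1: \eqref{joint} holds.} Put $t=\sqrt{F(s)}$. Then $h(t)=f(s)$ and
\[
\frac{dt}{h(t)}=\frac{ds}{2\sqrt{F(s)}},
\]
so \eqref{KO} says that $\int^\infty dt/h=\infty$. By \eqref{alt}, there is $C$ such that either $g(At)\le Ch(t)$ for all large $t$, or $h(t)\le Cg(At)$ for all large $t$. Since $g(t)\le g(At)$, the sum $h(t)+g(t)$ is eventually at most $(1+C)h(t)$ in the first case, and at most $(1+C)g(At)$ in the second. Thus \eqref{joint} follows from \eqref{KO} or from \eqref{gKO}.
\smallskip

\emph{Step 2: a global bound.} By \eqref{joint}, the solution of the separable equation
\[
p'=h(p)+g(p),\qquad p(0)=\sqrt{F(1)},
\]
exists for all $r\ge0$. The function $\sigma=F^{-1}(p^2)$ satisfies $\sigma(0)=1$, $f(\sigma)=h(p)$ and $\sigma'=2pp'/h(p)\ge p$. Therefore $1+\int_0^rp\le\sigma(r)$, and
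\begin{equation}\label{major}
f\Big(1+\int_0^rp\Big)+g(p(r))\le p'(r)\qquad\text{for }r\ge0 .
\end{equation}

\emph{Step 3: iteration.} For a locally bounded measurable function $v\ge0$ on $[0,\infty)$, define the continuous function
\begin{equation}\label{T}
Tv(r)=\int_0^r\Big(\frac sr\Big)^{N-1}\Big[f\Big(1+\int_0^sv\Big)+g(v(s))\Big]ds,
\qquad Tv(0)=0 .
\end{equation}
The map $T$ preserves order, and \eqref{major} gives $Tp(r)\le\int_0^rp'\le p(r)$. Hence
\[
0\le T0\le T^20\le\dots\le p .
\]
By monotone convergence, the limit $v$ of this sequence satisfies $v=Tv$. In particular $v$ is continuous.

Set $U(r)=1+\int_0^rv$. Differentiating $v=Tv$, we get
\[
v'+\frac{N-1}{r}\,v=f(U)+g(v)\qquad\text{for }r>0 .
\]
As $r\to0$, \eqref{T} shows that $v/r\to f(1)/N$, and then the equation gives $v'\to f(1)/N$. So $U\in C^2([0,\infty))$, $U'(0)=0$, and $u(x)=U(|x|)\ge1$ is a classical solution of $(P_+)$. It tends to infinity, because $v\ge T0=f(1)r/N$.\hfill$\Box$
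\medskip

\noindent{\it Remark 2.} The two substitutes for \eqref{alt} listed in \cite[Remark 1]{FQS} are covered as well. Assume \eqref{KO} and \eqref{gKO}. If $g(t)\le Ct$ for large $t$, put $b_k=2^k/h(2^k)$. Then $\sum b_k=\infty$ by Cauchy's condensation test, so $\sum b_k/(1+Cb_k)=\infty$, and the same test gives \eqref{joint}. If instead $\limsup_{t\to\infty}f(at)/g(t)<\infty$ for every $a>0$, fix $R>0$ and choose $C$ with $f((1+R)t)\le Cg(t)$ for $t\ge1$. The solution of $p'=(1+C)g(p)$, $p(0)=1$, is global and satisfies \eqref{major} on $[0,R]$. So the iterates are locally bounded, which is all that Step 3 requires.
\medskip

\noindent{\bf Proof of Theorem \ref{plus}, Part (i).}
It suffices to find, for each $a>0$, a function $\varphi$ as in Proposition \ref{touch} with the plus sign. By Peano's theorem, the problem
\begin{equation}\label{ode}
2N\varphi''=f(|\varphi|)+\min\{g(|\varphi'|),(\varphi')^2\},
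\qquad\varphi(0)=a,\quad\varphi'(0)=0,
\end{equation}
has a solution on a maximal interval $[0,R)$. Since $\varphi''\ge0$, we have $\varphi'\ge0$ and $\varphi\ge a$, and both functions are nondecreasing. By \eqref{ode}, $\varphi''$ is then positive and nondecreasing. This gives \eqref{barrier}:
\[
N\max_{[0,r]}\varphi''=N\varphi''(r)\le\tfrac12\big(f(\varphi(r))+g(\varphi'(r))\big)<f(\varphi(r))+g(\varphi'(r)).
\]

Next, $R$ is finite. Multiplying $2N\varphi''\ge f(\varphi)$ by $\varphi'$ and integrating, we get $N(\varphi')^2\ge F(\varphi)-F(a)$. We also have $2N\varphi''\ge f(a)+\min\{g(\varphi'),(\varphi')^2\}$. Separation of variables in these two inequalities yields
\[
R\le\sqrt N\int_a^\infty\frac{ds}{\sqrt{F(s)-F(a)}},
\qquad
R\le2N\int_0^\infty\frac{dt}{f(a)+\min\{g(t),t^2\}} .
\]
Both integrals converge at the lower endpoint, because $f(a)>0$. The first converges at infinity if \eqref{KO} fails. The second does so if \eqref{gKO} fails, since its integrand is at most $1/g(t)+1/t^2$.

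Finally, $\varphi(r)\to\infty$ as $r\to R$. Otherwise $\varphi$ is bounded, and \eqref{ode} gives $\varphi''\le C(1+(\varphi')^2)$, that is,
\[
\big(\log(1+(\varphi')^2)\big)'\le2C\varphi' .
\]
Then $\varphi'$ is bounded too, which contradicts the maximality of $R$. This completes the proof of Theorem \ref{plus}.\hfill$\Box$
\medskip

\noindent{\it Remark 3.} Here is the example announced in Remark 1. Let $s_0=1$ and $s_{n+1}=2(s_n+1)^2$. Let $f$ be the piecewise linear function whose graph has the vertices $(0,0)$ and
\[
(s_n,s_n),\qquad(s_n+1,\ s_{n+2}/2),\qquad n\text{ even}.
\]
Define $g$ in the same way with $n$ odd. Then \eqref{fg} holds. So do \eqref{KO} and \eqref{gKO}, since each interval $[s_n/2,s_n]$ of the appropriate parity contributes at least $1/2$ to the integral. On $[s_n+1,s_{n+1}+1]$ one of $f,g$ is at least $s_{n+2}/2=(s_{n+1}+1)^2$. Hence $\max\{f(s),g(s)\}\ge s^2$ for $s\ge2$.

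The hypothesis of Theorem \ref{plus}(i) was used only to show that $R<\infty$ in \eqref{ode}. Suppose that $R=\infty$ for the present $f$ and $g$. Then $\varphi,\varphi'\to\infty$, and
\[
2N\varphi''\ge\big(\min\{\varphi,\varphi'\}\big)^2\qquad\text{for large }r .
\]
So $\varphi'-\varphi$ has positive derivative at each of its large zeros, and therefore has a constant sign for large $r$. Thus either $2N\varphi''\ge(\varphi')^2$ for all large $r$, or $2N\varphi''\ge\varphi^2$ for all large $r$. The latter gives $\varphi'\ge c\varphi^{3/2}$ eventually, with $c>0$. Both cases force blow-up at a finite $r$, a contradiction. Consequently zero is the only nonnegative subsolution of $(P_+)$.
\medskip

\noindent{\bf Proof of Theorem \ref{minus}, Part (i).}
Given $a>0$, we construct $\varphi$ as in Proposition \ref{touch} with the minus sign. Let $\delta=(1-\theta)/N$ and, for $s\ge a$,
\[
m(s)=\min\big\{\sqrt{\delta F(s)},\,g^{-1}(\theta f(s))\big\},
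\qquad
Q(s)=\frac1s\int_a^sm(t)^2\,dt .
\]
The function $m$ is positive, continuous and nondecreasing, and $\int_a^\infty ds/m<\infty$ by \eqref{conv}. Using $F(s)\le sf(s)$, we find
\[
Q<m^2,\qquad 0<Q'=\frac{m^2-Q}{s}\le\delta f,
\]
and $Q(s)\ge\frac12m(s/2)^2$ for $s\ge2a$. Hence $R=\int_a^\infty ds/\sqrt{Q(s)}$ is finite.

Define $\varphi$ on $[0,R)$ by $\int_a^{\varphi(r)}ds/\sqrt{Q(s)}=r$. Then $\varphi'=\sqrt{Q(\varphi)}$ and $\varphi''=\frac12Q'(\varphi)>0$. So $\varphi\in C^2([0,R))$, $\varphi(0)=a$, $\varphi'(0)=0$, and $\varphi\to\infty$ as $r\to R$. Moreover $g(\varphi')\le g(m(\varphi))\le\theta f(\varphi)$, whence
\[
N\max_{[0,r]}\varphi''\le\frac{1-\theta}{2}f(\varphi(r))<f(\varphi(r))-g(\varphi'(r)).
\]
Proposition \ref{touch} now gives the result.

It remains to check that \eqref{Gamma} implies \eqref{conv}. Let $\tau(s)=\Gamma^{-1}(F(s))$. Since $\Gamma(t)\ge tg(t)+t^2$, we have $\tau(s)\le\sqrt{F(s)}$ and $\tau(s)g(\tau(s))\le sf(s)$. By \eqref{Gamma},
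\[
\frac{s}{2\tau(s)}\le\int_{s/2}^s\frac{dt}{\tau(t)}\to0\qquad\text{as }s\to\infty .
\]
Therefore $\tau(s)\le g^{-1}(f(s)/2)$ for large $s$, and \eqref{conv} holds with $\theta=1/2$.\hfill$\Box$
\medskip

Theorem \ref{minus}(ii) is the case $\lambda=1$, $H(s,t)=f(s)-g(t)$ of Theorem \ref{general}(ii). There $H$ need not be increasing, so we replace the iteration by a standard continuation argument.

\begin{lemma}\label{local}
Let $H\in C([0,\infty)^2)$, with $H(s,0)>0$ for $s>0$. There are $R\in(0,\infty]$ and $U\in C^2([0,R))$, with $U(0)=1$ and $U'(0)=0$, such that $v=U'$ satisfies
\begin{equation}\label{radial}
v>0,\qquad\mu(v')+\frac{N-1}{r}\,v=H(U,v)\qquad\text{in }(0,R).
\end{equation}
Moreover, $v$ is unbounded if $R<\infty$, and $U$ is unbounded if $R=\infty$.
\end{lemma}

\begin{proof}
Let $c=H(1,0)$ and $K=\{v\in C([0,\delta]):0\le v(r)\le2cr\}$. Define $T$ on $K$ by \eqref{T}, with the bracket replaced by $H(1+\int_0^sv,\,v(s))$. For small $\delta$ this quantity lies in $[0,2c]$. Then $T$ maps $K$ continuously into itself, and $|(Tv)'|\le2c$. Schauder's theorem gives a fixed point $v$. As in Step 3 above, $v$ is $C^1$ and $v'(0)=c/N>0$. So $U=1+\int_0^rv$ solves \eqref{radial} near $0$.

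Extend $H$ evenly in both variables, and continue $U$ by Peano's theorem to a maximal interval $[0,R)$. At a first positive zero of $v$ we would have $v'\le0$ and $\mu(v')=H(U,0)>0$, which is impossible. Thus $v>0$. If $R<\infty$ and $v$ were bounded, then $U$ would be bounded and could be continued further.

Suppose now that $R=\infty$ and $U$ is bounded. Since $U$ stays in a compact subset of $(0,\infty)$, there is $\eta>0$ such that \eqref{radial} gives $v'(r)>0$ whenever $r\ge1$ and $v(r)\le\eta$. Then $v\ge\min\{v(1),\eta\}$ on $[1,\infty)$, contradicting the boundedness of $U$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general} and of Theorem \ref{minus}, Part (ii).}
Theorem \ref{general}(i) is already proved, because Proposition \ref{touch} holds for every $\lambda\in(0,1]$. For Theorem \ref{general}(ii), take $U$ from Lemma \ref{local}. It is enough to show that $R=\infty$, for then $U(|x|)$ is the required solution.

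Suppose $H\le f+g$, and let $p$ be the function from Step 2. Then $v(0)<p(0)$. At a first point $r$ with $v(r)=p(r)$ we would have $v'(r)\ge p'(r)>0$ and $U(r)\le1+\int_0^rp$. But then \eqref{radial} and \eqref{major} give $v'(r)<p'(r)$. So $v<p$ on $[0,R)$, and $R=\infty$.

Suppose $H\le f-g$. We use the same two bounds on $v$ as in \cite{FQS}. First, $v'\le f(U)$, so $v\le\sqrt{2F(U)}$. Second, for $0<r<R$ let $\rho\in(0,r]$ be a maximum point of $v$ on $[0,r]$. Then $v'(\rho)\ge0$, and \eqref{radial} gives
\[
g(v(r))\le g(v(\rho))<f(U(\rho))\le f(U(r)).
\]
So $v\le g^{-1}(f(U))$. Integrating the two bounds, we obtain
\[
\int_1^{U(r)}\frac{ds}{\sqrt{2F(s)}}\le r,
\qquad
\int_1^{U(r)}\frac{ds}{g^{-1}(f(s))}\le r .
\]
If $R$ were finite, \eqref{div} would make $U$ bounded, and hence also $v$. This contradicts Lemma \ref{local}.\hfill$\Box$

\end{document}
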